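\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\bo}{\partial\Omega}

\title[Thermoacoustic tomography below the stability threshold]{Thermoacoustic tomography below\\ the stability threshold}
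\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Neumann series of Stefanov and Uhlmann in thermoacoustic tomography when the speed may be trapping and the measurement time may be too short for stability. For a strictly convex domain with constant speed outside, we prove that the series converges to the source in the energy norm whenever the measurement operator is injective. This answers a question of Qian, Stefanov, Uhlmann and Zhao, and needs no regularity of the speed away from the boundary. For smooth speeds and times above the uniqueness threshold, the error after $m$ terms is $O((\log m)^{-s})$ for sources in $H^{1+s}$, and this rate is optimal. For an arbitrary domain, the series converges in $H^s$ for all $s<1$, and any under-relaxation makes it converge in the energy norm.
\end{abstract}

\maketitle

\section{Introduction}
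Thermoacoustic tomography images a body through the sound that it makes when heated by a brief pulse of radiation. The unknown is the initial pressure, and the data are the values of the pressure on a surface around the body. We use the model of Stefanov and Uhlmann \cite{SU09}. On $\R^n$, $n\ge2$, consider
\[
P=c^2(\det g)^{-1/2}D_i\,g^{ij}(\det g)^{1/2}D_j+q,\qquad D_j=-\i\partial_j+a_j,
\]
where $g$ is a Riemannian metric, $c>0$, $q\ge0$, and the $a_j$ are real. The coefficients are smooth unless stated otherwise, and $P=-\Delta$ outside a compact set. Fix a bounded connected open set $\Omega$ with smooth boundary, and a time $T>0$. For $f\in H_0^1(\Omega)$, extended by zero, let $u$ be the solution of
\begin{equation}\label{wave}
(\partial_t^2+P)u=0\quad\text{in }\R\times\R^n,\qquad u|_{t=0}=f,\quad u_t|_{t=0}=0 .
\end{equation}
It is even in $t$. One wants to find $f$ from
\[
\Lambda f:=u|_{[0,T]\times\bo}.
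\]

Distances and geodesics will refer to the metric $c^{-2}g$. Let
\[
T_0=\max_{x\in\bar\Omega}\dist(x,\bo),
\]
and let $T_1\in[2T_0,\infty]$ be the supremum of the lengths of the geodesics in $\bar\Omega$. The operator $\Lambda$ is injective exactly when $T\ge T_0$. In \cite{SU09}, a time reversal operator $A$ is introduced, with error $K=\Id-A\Lambda$. The main theorem there says that if the metric is non-trapping and $T>T_1$, then $\|K\|<1$ in the energy norm, so that
\begin{equation}\label{series}
f=\sum_{j=0}^\infty K^jA\Lambda f .
\end{equation}
The condition was lowered to $T>T_1/2$ in \cite{SU11,QSUZ}. That is the threshold for stability, and below it $\|K\|=1$. Qian, Stefanov, Uhlmann and Zhao \cite{QSUZ} built a numerical algorithm on \eqref{series}, for $P=-c^2\Delta$, under the usual assumption that
\begin{equation}\label{std}
P=-\Delta\text{ outside }\Omega,\text{ and $\bo$ has positive principal curvatures.}
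\end{equation}
They used it with success for trapping speeds as well. They left open whether \eqref{series} converges when $T_0<T<T_1/2$, see \cite[Section~3.4]{QSUZ}. For a trapping speed, this range contains every $T>T_0$. The corresponding question for discontinuous speeds is in \cite[Section~5]{QSUZ}.

Series of the same kind have since been obtained for elastic media, attenuating media and closed cavities, see e.g.\ \cite{KN,Palacios,SY}, under conditions that make all singularities visible. Convergence under uniqueness alone is known for other schemes, namely the Landweber iteration \cite{BGS,HN} and back and forth nudging \cite{Haine,CO}. The result of Chervova and Oksanen \cite[Theorem~1]{CO}, for reflecting detectors, is the closest to ours. The error operators of those schemes are self-adjoint. No such structure is available for $K$. It is known that $\|Kf\|<\|f\|$ for $f\ne0$ in the open range, but a weighted shift shows that this property does not force $K^mf\to0$.

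We prove that under \eqref{std}, formula \eqref{series} holds in the energy norm for all $f$ if and only if $T\ge T_0$. In fact the series converges for every $T>0$, to the source of least energy compatible with the data, and the coefficients may be merely measurable away from $\bo$ (Theorem~\ref{thm_convex}). For smooth coefficients and $T>T_0$ we find the optimal rate of convergence (Theorem~\ref{thm_rate} and Proposition~\ref{pr_sharp}). The main step is to show that if $K$ removes little energy from $f$, then $Kf$ is close to $f$.

We begin in Section~\ref{sec_general} with no geometric assumption at all. There the series converges weakly in $H^1$ and strongly in $H^s$, $s<1$, and it converges in the energy norm once $A$ is multiplied by any $\alpha\in(0,1)$. We do not know whether this factor is needed for non-convex domains. Only data on the whole boundary are considered.

\section{Arbitrary domains}\label{sec_general}
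We first recall the construction in \cite{SU09}. Write $\mathbf u=(u,u_t)$, and let
\[
E_U(\mathbf u)=\int_U\big(|Du|_g^2+c^{-2}q|u|^2+c^{-2}|u_t|^2\big)\,\d\Vol_g
\]
be the energy in $U$. The associated sesquilinear form is $E_U(\cdot,\cdot)$, and $L^2(U)$ carries the measure $c^{-2}\d\Vol_g$. Let $H_D$ be $H_0^1(\Omega)$ with the norm $\|f\|^2=E_\Omega((f,0))$. Norms, inner products and adjoints without a subscript are those of $H_D$.

Given $h=\Lambda f$, let $\phi$ solve $P\phi=0$ in $\Omega$ with $\phi|_{\bo}=h(T,\cdot)$. Let $v$ solve
\[
(\partial_t^2+P)v=0\ \text{ in }(0,T)\times\Omega,\qquad v|_{[0,T]\times\bo}=h,\qquad \mathbf v(T)=(\phi,0).
\]
Then $Ah:=v(0)$. By a \emph{Dirichlet solution} we mean a finite energy solution of the wave equation with zero boundary values. The function $w=u-v$ is a Dirichlet solution in $\Omega$, which we continue to all $t$, and
\[
Kf=w(0),\qquad \mathbf w(T)=(u(T)-\phi,u_t(T))|_\Omega .
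\]
Since $P\phi=0$, the pair $\mathbf w(T)$, extended by zero, is the orthogonal projection of $\mathbf u(T)$ onto $H_D\oplus L^2(\Omega)$. Let $e$ be the solution in $\R\times\R^n$ with the remaining data, $\mathbf e(T)=\mathbf u(T)-\mathbf w(T)$. Conservation of energy gives
\begin{equation}\label{defect}
\D(f)^2:=\|f\|^2-\|Kf\|^2=E_{\R^n}(\mathbf e(T))+\|w_t(0)\|_{L^2}^2 .
\end{equation}
Thus $\|K\|\le1$, and $\D(f)=\|(\Id-K^*K)^{1/2}f\|$ is a continuous seminorm. By finite speed of propagation and the Poincar\'e inequality,
\begin{equation}\label{e}
\begin{gathered}
\|e(t)\|_{H^1}+\|e_t(t)\|_{L^2}\le C\D(f)\quad\text{for }|t|\le2T,\\
u=e\quad\text{for }\dist(x,\Omega)>|t-T|.
\end{gathered}
\end{equation}
In particular, $\|u(T)\|_{L^2(\bo)}\le C\D(f)$.

Let $\N=\ker\Lambda$, and let $f^\dagger$ be the orthogonal projection of $f$ onto $\N^\perp$. It is the source of least norm with data $\Lambda f$. We have $K=\Id$ on $\N$. A contraction and its adjoint have the same fixed vectors, so $K$ preserves $\N^\perp$. For $0<\alpha\le1$, set
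\[
K_\alpha=\Id-\alpha A\Lambda=(1-\alpha)\Id+\alpha K,\qquad S_m=\alpha\sum_{j=0}^{m-1}K_\alpha^jA .
\]
For $\alpha=1$, $S_m\Lambda f$ is a partial sum of \eqref{series}. In all cases,
\begin{equation}\label{error}
S_m\Lambda f=f-K_\alpha^mf=f^\dagger-K_\alpha^mf^\dagger .
\end{equation}

\begin{theorem}\label{thm_general}
Let $\Omega$ and $T>0$ be arbitrary, and let $f\in H_D$.

(a) If $\alpha=1$, then $S_m\Lambda f\to f^\dagger$ weakly in $H_D$, and in the norm of $H^s(\Omega)$ for every $s<1$.

(b) If $0<\alpha<1$, then $S_m\Lambda f\to f^\dagger$ in the norm of $H_D$.

The limit equals $f$ where $\dist(x,\bo)<T$. It equals $f$ in $\Omega$ for all $f$ if and only if $T\ge T_0$.
\end{theorem}

\begin{proof}
We use the following lemma, proved below. Its first part is the known uniqueness theorem \cite{SU09,QSUZ}.

\begin{lemma}\label{lem_ker}
(a) $f\in\N$ if and only if $f=0$ where $\dist(x,\bo)<T$.

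(b) If $\D(f)=\D(Kf)=0$, then $f\in\N$. When $\R^n\setminus\bar\Omega$ is connected, $\D(f)=0$ suffices, and smoothness of the coefficients in $\Omega$ is not needed.
\end{lemma}

The last two statements of the theorem follow from Lemma~\ref{lem_ker}(a), because the level sets of the distance to $\bo$ have measure zero.

Let $f_m=K^mf^\dagger$. By \eqref{defect}, $\sum_m\D(f_m)^2\le\|f\|^2$, so $\D(f_m)\to0$. If $F$ is the weak limit of a subsequence, then $F\in\N^\perp$, and $\D(F)=\D(KF)=0$ by weak lower semicontinuity. Hence $F=0$ by the lemma. Therefore $f_m\to0$ weakly, and (a) follows from \eqref{error} and Rellich's theorem.

The lemma also gives $\ker(\Id-K^*)=\ker(\Id-K)=\N$, so the range of $\Id-K$ is dense in $\N^\perp$. Consequently, for any $0<\alpha\le1$, convergence in norm follows once we know that
\begin{equation}\label{regular}
(\Id-K)K_\alpha^mf\to0\quad\text{for all }f\in\N^\perp .
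\end{equation}
For $\alpha<1$ we have
\[
\|K_\alpha f\|^2\le\|f\|^2-\alpha(1-\alpha)\|f-Kf\|^2 .
\]
Apply this to $K_\alpha^jf$ and sum over $j<m$. Since $\|(\Id-K)K_\alpha^jf\|$ is non-increasing in $j$, we get
\begin{equation}\label{relaxed}
\|(\Id-K)K_\alpha^m\|\le\big(\alpha(1-\alpha)m\big)^{-1/2}.
\end{equation}
This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_ker}]
If $\Lambda f=0$, uniqueness for the mixed problem gives $u=0$ in $[-T,T]\times(\R^n\setminus\Omega)$. Theorem~\ref{thm_tataru} in the appendix then shows that $f=0$ where $\dist(x,\bo)<T$. The converse is finite speed of propagation.

For (b), we use the following observation. Let $V$ be open and connected. Suppose that a finite energy solution $z$ in $[-T,T]\times V$ has zero Cauchy data at $t=\pm T$, and vanishes for $x$ in some non-empty open subset of $V$. Then $z=0$. Indeed, its extension by zero is a solution in $\R\times V$, its Fourier transform in $t$ solves $(P-\tau^2)\hat z=0$, and elliptic unique continuation applies.

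Let $\Omega_e$ be the unbounded component of $\R^n\setminus\bar\Omega$. If $\D(f)=0$, then $e=0$, and the observation gives $u=0$ in $[-T,T]\times\Omega_e$. When the exterior is connected, this says that $\Lambda f=0$.

In general, $\D(f)=0$ also gives $\phi=0$ and $w_t(0)=0$. Hence $v=u-w$ is even in $t$ and has zero Cauchy data at $t=\pm T$. By Theorem~\ref{thm_tataru}, $u=0$ where $|t|+\dist(x,\Omega_e)<T$. Since $\D(Kf)=0$, the same reasoning shows that $Kf=0$ where $\dist(x,\Omega_e)<T$. As $\mathbf w(0)=(Kf,0)$, the function $w$ also vanishes where $|t|+\dist(x,\Omega_e)<T$. So $v$, extended by zero, is a solution over the connected open set $V=\Omega\cup\bar\Omega_e$. The observation gives $v=0$, and therefore $\Lambda f=0$.
\end{proof}

\begin{remark}
The Hilbert space arguments above are classical. Part (a) is an instance of the weak stability of completely non-unitary contractions, see Foguel \cite{Foguel}. Criterion \eqref{regular} is the asymptotic regularity of \cite{BP}, and (b) is Krasnosel'skii--Mann averaging. A relaxation parameter was used for a related stable problem in \cite{NHKD}.
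\end{remark}

\section{Convex domains}\label{sec_convex}
We now prove convergence in the energy norm for the original series. In this section we assume that
\begin{equation}\label{rough}
\text{the coefficients are smooth in an open set }\mathcal O\supset\R^n\setminus\Omega .
\end{equation}
Elsewhere they need only be bounded and measurable, with $c$ and $g$ uniformly positive. Then $P$ is defined by its quadratic form, and \eqref{defect}--\eqref{error} remain valid. Our convexity assumption is the following.

\smallskip
\noindent\textbf{(C)} \emph{The set $\R^n\setminus\bar\Omega$ is connected. Let $\gamma$ be a unit speed geodesic with $\gamma(0)\in\bo$. If $\dot\gamma(0)$ points strictly outward, then $\gamma(t)\notin\bar\Omega$ for $t>0$. If $\dot\gamma(0)$ is tangent to $\bo$, then $\gamma$ does not meet $\Omega$, and at least one of the points $\gamma(\pm T)$ lies outside $\bar\Omega$.}
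\smallskip

If $P=-\Delta$ outside $\Omega$, then (C) holds for every convex $\Omega$ whose boundary contains no segment of length $2T$. In particular, \eqref{std} implies (C) for all $T$. Trapping inside $\Omega$ is not restricted.

\begin{theorem}\label{thm_convex}
Assume \eqref{rough} and (C). Then for every $f\in H_D$,
\[
\sum_{j=0}^\infty K^jA\Lambda f=f^\dagger ,
\]
with convergence in the norm of $H_D$. In particular, \eqref{series} holds for all $f\in H_D$ if and only if $\Lambda$ is injective. For smooth coefficients, this is the case if and only if $T\ge T_0$.
\end{theorem}

\begin{proof}
We need two lemmas, whose proofs are postponed. The first one controls $f$ near the boundary. The second one deals with the rest.

\begin{lemma}\label{lem_collar}
There is $\chi\in C_0^\infty(\mathcal O)$, equal to $1$ near $\bo$, such that
\[
\|\chi f\|\le C\big(\D(f)+\|f\|_{L^2}\big),\qquad f\in H_D .
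\]
\end{lemma}

\begin{lemma}\label{lem_main}
Let $V\subset\mathcal O$ be an open neighborhood of $\R^n\setminus\Omega$. For all $f\in H_D$ vanishing in $V$,
\[
\|f-Kf\|^2\le C_V\|f\|\big(\D(f)+\|\Lambda f\|_{L^2}\big).
\]
\end{lemma}

Let $f\in\N^\perp$ and $f_m=K^mf$. By the second statement of Lemma~\ref{lem_ker}(b), the proof of Theorem~\ref{thm_general} still shows that $\D(f_m)\to0$, that $f_m\to0$ weakly, and that it is enough to verify \eqref{regular}. Lemma~\ref{lem_collar} gives $\|\chi f_m\|\to0$. Hence $f_m'=(1-\chi)f_m$ tends to $0$ weakly and satisfies $\D(f_m')\to0$. The operator $\Lambda$ is bounded into $H^{1/2}((0,T)\times\bo)$, thus compact into $L^2$, so $\|\Lambda f_m'\|_{L^2}\to0$. By Lemma~\ref{lem_main}, $(\Id-K)f_m'\to0$. Therefore $(\Id-K)f_m\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_collar}]
For each neighborhood $\mathcal U$ of $\{0\}\times\bo$, there is $\chi$ as in the statement with
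\begin{equation}\label{local}
\|\chi f\|\le C\|u\|_{H^1(\mathcal U)} .
\end{equation}
This is the energy estimate for $\zeta(t)\chi(x)u$, where $\zeta=1$ near $0$ and $\zeta\chi$ is supported in $\mathcal U$.

By \eqref{e} and evenness, $\|u\|_{H^1(\mathcal V)}\le C\D(f)$, where
\[
\mathcal V=\big\{|t|<2T,\ \dist(x,\Omega)>\big||t|-T\big|\big\}.
\]
By (C), every null bicharacteristic through a point over $\{0\}\times\bo$ reaches $\mathcal V$ at $t=T$ or at $t=-T$ without passing over $\Omega$. Propagation of $H^1$ regularity \cite[Theorem~26.1.4]{H} and ellipticity off the characteristic set give a neighborhood $\mathcal U$ for which
\[
\|u\|_{H^1(\mathcal U)}\le C\big(\|u\|_{H^1(\mathcal V)}+\|u\|_{L^2((-2T,2T)\times\R^n)}\big).
\]
Finally, $\|u(t)\|_{L^2}=\|\cos(t\sqrt P)f\|_{L^2}\le\|f\|_{L^2}$.
\end{proof}

Let $r$ be the signed distance to $\bo$, positive outside $\Omega$. In boundary normal coordinates $(r,x')\in(-r_0,r_0)\times\bo$,
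\begin{equation}\label{normal}
P=-\partial_r^2-\Div'G\nabla'+\text{lower order terms}.
\end{equation}
Here $G(r,x')$ is the dual metric on the level sets of $r$, primes denote operations in $x'$, and $\Div'$ is taken with respect to a fixed smooth measure $\d x'$ on $\bo$.

We will use the following result of \cite{LLT}. For the mixed problem with finite energy Cauchy data and compatible $H^1$ boundary values, the solution has finite energy and an $L^2$ normal derivative, with the corresponding estimates on bounded time intervals. For Dirichlet solutions, a cutoff shows that only smoothness near $\bo$ is needed.

\begin{proof}[Proof of Lemma~\ref{lem_main}]
Let $h=u|_{\R\times\bo}$. Fix a real $\zeta\in C_0^\infty(-1,T+1)$ equal to $1$ near $[0,T]$.

\emph{Step 1. The trace $h$.} By (C) and compactness, geodesics that meet $\bo$ at a small enough angle stay in $V$ for time $T+1$ in both directions. Since $u=0$ near $\{0\}\times V$, they carry no singularities of $u$. By the restriction theorem \cite[Theorem~8.2.4]{H}, there is $\delta>0$, depending on $V$ but not on $f$, such that
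\[
\WF(\zeta h)\cup\WF(\zeta h_t)\subset\Sigma:=\{(t,x',\tau,\eta);\ t\in\supp\zeta,\ |\eta|_G\le(1-\delta)|\tau|\}.
\]
Choose a compactly supported pseudodifferential operator $Y$ of order $1$, smoothing near $\Sigma$, with $\tau^2-|\eta|_G^2+|\sigma(Y)|^2>0$ over $\supp\zeta$. By the closed graph theorem, $\|Y\zeta h\|_{L^2}\le C\|f\|$.

Multiply the equation by $\zeta^2\partial_r\bar u$ times a cutoff in $r$, and integrate over $r>0$. This gives the Rellich inequality
\[
\int_{\R\times\bo}\zeta^2\big(|h_t|^2+|u_r|^2-|\nabla'h|_G^2\big)\,\d t\,\d x'\le C\|f\|^2 .
\]
G\aa rding's inequality now yields
\begin{equation}\label{trace}
\|\zeta h\|_{H^1}\le C\|f\| .
\end{equation}
To justify the computation, first convolve $u$ in $t$ with an even mollifier of small support. The result is smooth over $\mathcal O$ and solves \eqref{wave} with a source vanishing in a fixed smaller neighborhood of $\R^n\setminus\Omega$.

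\emph{Step 2. Pairing with Dirichlet solutions.} Let $z$ be a Dirichlet solution in $U=\Omega$ or in $U=\R^n\setminus\bar\Omega$. Green's formula, justified by mollification in $t$, gives
\begin{equation}\label{green}
E_U(\mathbf u(t),\mathbf z(t))\Big|_{t=0}^{t=T}=\pm\int_0^T\!\!\int_{\bo}h_t\,\overline{\partial_\nu z}\,\d S\,\d t .
\end{equation}
Here $\nu$ and $\d S$ are the outer unit normal of $\Omega$ and the surface measure for $g$, and the sign is $+$ for $U=\Omega$. Take $U=\Omega$ and $\mathbf z(0)=(F,0)$. Then
\[
E_\Omega(\mathbf u(T),\mathbf z(T))=E_\Omega(\mathbf w(T),\mathbf z(T))=(Kf,F),
\]
so the left side of \eqref{green} is $(Kf-f,F)$. Since $\|\partial_\nu z\|_{L^2}\le C\|F\|$,
\begin{equation}\label{ht}
\|f-Kf\|\le C\|h_t\|_{L^2([0,T]\times\bo)},
\end{equation}
with $C$ independent of $V$.

\emph{Step 3. An exterior solution with normal derivative $h_t$.} For compactly supported $p\in H^1(\R\times\bo)$, let $z_\pm$ be the exterior solutions with boundary values $p$ that vanish for $\pm t\ll0$. Set $N_\pm p=\partial_\nu z_\pm$. If $\WF(p)\subset\Sigma$, the rays issued from $\WF(p)$ into the exterior are transversal to $\bo$, and by (C) they never return. Hence the geometric optics construction gives $z_\pm$ modulo smooth functions; see \cite[Chapter~IX]{Taylor} or \cite[Section~4]{SU11}. On such $p$, the operators $N_\pm$ therefore act, modulo smooth functions, as pseudodifferential operators of order $1$ with principal symbols
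\[
\mp\i c^{-1}\tau\big(1-|\eta|_G^2/\tau^2\big)^{1/2}.
\]
Thus $N_+-N_-$ is elliptic near $\Sigma$. Let $X$ be a compactly supported microlocal parametrix there. Take $p=X(\zeta h_t)$ and $z=z_+-z_-$. By \eqref{trace}, $\|p\|_{H^1}\le C\|f\|$. So $z$ is an exterior Dirichlet solution with energy at most $C\|f\|^2$, and
\[
\partial_\nu z=h_t+R\quad\text{on }[0,T]\times\bo
\]
with $R$ smooth. The closed graph theorem gives $\|R\|_{C^1}\le C\|f\|$.

Use this $z$ in \eqref{green}. Outside $\Omega$ we have $\mathbf u(0)=0$ and $\mathbf u(T)=\mathbf e(T)$. Hence
\[
\|h_t\|^2_{L^2([0,T]\times\bo)}\le C\D(f)\|f\|+\Big|\int_0^T\!\!\int_{\bo}h_t\bar R\,\d S\,\d t\Big| .
\]
Integrate by parts in $t$ in the last term. As $h(0)=0$ and $\|h(T)\|_{L^2}\le C\D(f)$, that term is at most $C\|f\|(\D(f)+\|\Lambda f\|_{L^2})$. Together with \eqref{ht}, this proves the lemma.
\end{proof}

\begin{remark}
Theorem~\ref{thm_convex} covers the brain imaging model of \cite{SU11}, in which $c$ jumps across smooth closed surfaces inside $\Omega$. There $\Lambda$ is injective for $T>T_0$, see \cite[Proposition~5.1]{SU11} and \cite[Section~5.2]{QSUZ}. So under \eqref{std}, formula \eqref{series} holds for all $T>T_0$, even with total internal reflection.

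In \cite{SU11}, $A$ is followed by the orthogonal projection $\Pi$ onto a closed subspace of $H_D$ known to contain $f$. The proof of Theorem~\ref{thm_convex} applies to that series too, since on the subspace $\D(f)^2\le\|f\|^2-\|\Pi Kf\|^2$ and $\|f-\Pi Kf\|\le\|f-Kf\|$.
\end{remark}

\section{The rate of convergence}\label{sec_rate}
Without stability, the convergence cannot be uniform on the unit ball of $H_D$. Any additional Sobolev regularity of $f$ gives a rate.

\begin{theorem}\label{thm_rate}
Let the coefficients be smooth, and let $T>T_0$. Assume that either

(i) $\alpha=1$ and \eqref{std} holds, or

(ii) $0<\alpha<1$ and $\R^n\setminus\bar\Omega$ is connected.

\noindent Then for all $s>0$ and $m\ge2$,
\begin{align}
\|f-S_m\Lambda f\|&\le\frac{C_s}{(\log m)^s}\,\|f\|_{H^{1+s}(\R^n)},&&f\in H_D\cap H^{1+s}(\R^n),\label{rate1}\\
\|f-S_m\Lambda f\|_{L^2}&\le\frac{C}{\log m}\,\|f\|,&&f\in H_D .\label{rate2}
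\end{align}
\end{theorem}

Below, $C>0$ and $\theta\in(0,1)$ may change from line to line, and do not depend on $f$, $m$ or $\eps$. Fix an open ball $B\supset\{\dist(x,\Omega)\le2T\}$. Let $P_B$ be the Dirichlet realization of $P$ in $B$, and set $|f|_s=\|P_B^{s/2}f\|_{L^2}$. Then $|f|_1=\|f\|$ on $H_D$. The theorem rests on two estimates, proved in the next two subsections.

\begin{proposition}\label{pr_holder}
Assume \eqref{std} and \eqref{rough}, and let $T>0$. If $\|f\|\le1$ and $\D(f)\le\eps\le1/2$, then $\|f-Kf\|\le C\eps^\theta$.
\end{proposition}

\begin{proposition}\label{pr_log}
Let the coefficients be smooth, let $\R^n\setminus\bar\Omega$ be connected, and let $T>T_0$, $s>0$. If $\|f\|\le1$ and $\D(f)\le\eps\le1/2$, then $|f|_{1-s}\le C_s(\log(1/\eps))^{-s}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_rate}]
We claim that
\begin{equation}\label{power}
\|(\Id-K)K_\alpha^m\|\le Cm^{-\theta}.
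\end{equation}
In case (ii) this is \eqref{relaxed}. In case (i), let $\|f\|\le1$. By \eqref{defect}, $\D(K^jf)\le m^{-1/2}$ for some $j<m$. Since $\|(\Id-K)K^mf\|\le\|(\Id-K)K^jf\|$, Proposition~\ref{pr_holder} gives \eqref{power}.

For any $F\in H_D$,
\[
\D(F)^2\le2\Re((\Id-K)F,F)=2\Re(F,(\Id-K^*)F).
\]
Let $\|F_0\|\le1$, and let $F$ be either $K_\alpha^mF_0$ or $(K_\alpha^*)^mF_0$. By \eqref{power} or its adjoint, $\D(F)^2\le Cm^{-\theta}$. Proposition~\ref{pr_log} then gives $|F|_{1-s}\le C_s(\log m)^{-s}$. The first choice of $F$, with $s=1$, proves \eqref{rate2} in view of \eqref{error}. For the second choice,
\[
|(K_\alpha^mf,F_0)|=|(f,F)|\le|f|_{1+s}|F|_{1-s}.
\]
Since $\supp f\subset\bar\Omega\Subset B$, we have $|f|_{1+s}\le C_s\|f\|_{H^{1+s}(\R^n)}$. This proves \eqref{rate1}.
\end{proof}

\begin{corollary}
In the setting of Theorem~\ref{thm_rate}, let $\|f\|_{H^{1+s}(\R^n)}\le1$, and let $\tilde h$ be noisy data with $\|A\tilde h-A\Lambda f\|\le\delta\le1/2$. Then for $m=\lceil\delta^{-1/2}\rceil$,
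\[
\|f-S_m\tilde h\|\le C_s(\log(1/\delta))^{-s}.
\]
\end{corollary}

Indeed, $\|K_\alpha\|\le1$, so the noise contributes at most $m\delta$.

\subsection{The H\"older estimate}
To use Lemma~\ref{lem_main}, we must bound $\|\Lambda f\|_{L^2}$ by a power of $\eps$ on the whole interval $[0,T]$. The difficulty is the edge $\{T\}\times\bo$, since $u$ need not be small on $\bo$ just after $t=T$. We work with hypersurfaces that all pass through this edge.

\begin{proof}[Proof of Proposition~\ref{pr_holder}]
We may assume that $\eps$ is small. For $0<b<1$, consider the exterior wedge
\[
W_b=\{0\le t\le T,\ r\ge b(T-t)\}.
\]

\emph{Step 1. We show that $\|u\|_{L^2(W_b)}\le C\eps^\theta$, with $C$ and $\theta$ depending on $b$.}

Set $U(s,x)=(u-e)(T-s,x)$ for $0\le s\le T$. It is bounded in $H^1$ and supported in a fixed ball. Outside $\Omega$, its Cauchy data vanish at $s=0$, and by \eqref{e} they are $O(\eps)$ in $H^1\times L^2$ at $s=T$.

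Given a unit vector $\nu$, choose Euclidean coordinates $(y',y_n)$ with
\[
y_n=x\cdot\nu-\max_{\tilde x\in\bar\Omega}\tilde x\cdot\nu .
\]
Then $U$ solves the flat wave equation in $y_n>0$. Let $k$ be its trace on $y_n=0$, extended by zero for $s\notin[0,T]$. The trace is bounded in $H^{1/2}((0,T)\times\R^{n-1})$, so $k$ is bounded in $H^{1/4}(\R^n)$. The transform
\[
\hat k(\tau,\eta)=\iint \exp(\i\tau s-\i y'\cdot\eta)\,k\,\d s\,\d y'
\]
is entire in $\tau$, and $|\hat k|\le C$ for $\Im\tau\ge0$ and real $\eta$. Let $\xi_n=(\tau^2-|\eta|^2)^{1/2}$, with $\Im\xi_n>0$ for $\Im\tau>0$. By uniqueness for the forward Dirichlet problem in the half-space,
\begin{equation}\label{rep}
U=(2\pi)^{-n}\iint\exp(-\i\tau s+\i y'\cdot\eta+\i\xi_ny_n)\,\hat k\,\d\tau\,\d\eta,\qquad 0<s<T,\ y_n>0 .
\end{equation}

For real $\tau$ with $|\tau|>|\eta|$, apply Green's formula in $(0,T)\times\{y_n>0\}$ to $U$ and the solution $z=\exp(\i\tau s-\i y'\cdot\eta)\sin(\xi_ny_n)/\xi_n$. Since $|z|\le y_n$, we get
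\[
|\hat k(\tau,\eta)|=\Big|\int_{y_n>0}(U_sz-Uz_s)\big|_{s=T}\,\d y\Big|\le C(1+|\tau|)\eps .
\]
Define $\beta_0$ by $\tanh\beta_0=b/2$, and consider the half-ellipse
\[
\tau=|\eta|\cosh(\beta_0+\i\beta),\qquad0\le\beta\le\pi .
\]
At its points, the harmonic measure of $\R\setminus[-|\eta|,|\eta|]$ in the upper half-plane has a positive lower bound, independent of $\eta$ by scaling. The two constants theorem, applied to $\hat k/(\tau+\i)$, gives $|\hat k|\le C(1+|\tau|)\eps^\theta$ on the half-ellipse. There we also have $\xi_n=|\eta|\sinh(\beta_0+\i\beta)$, so that for $y_n\ge bs/2$,
\[
|\exp(-\i\tau s+\i\xi_ny_n)|=\exp\big(|\eta|\sin\beta\,(s\sinh\beta_0-y_n\cosh\beta_0)\big)\le1 .
\]

Let $M\ge1$. In the part of \eqref{rep} where $|\eta|\le M$ and $|\tau|\le M\cosh\beta_0$, deform the segment $|\tau|\le|\eta|\cosh\beta_0$ into the half-ellipse. This part is then $O(M^{n+1}\eps^\theta)$ pointwise for $y_n\ge bs/2$. The remaining part is $O(M^{-1/4})$ in $L^2(\d s\,\d y')$ for each $y_n$, by Plancherel's theorem. Taking for $M$ a small negative power of $\eps$, we obtain
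\[
\|U\|^2_{L^2(0<s<T,\ y_n\ge bs/2)}\le C\eps^\theta,
\]
uniformly in $\nu$.

For $x\notin\Omega$, convexity gives $r(x)=\max_\nu y_n$. Also, $y_n$ is Lipschitz in $\nu$, uniformly for bounded $x$. So if $r(x)\ge bs$ and $s\ge\delta$, then $y_n\ge bs/2$ for a set of $\nu$ of measure at least $\delta^{n-1}/C$. Integrating over $\nu$, and using the trivial bound for $s<\delta$, we get
\[
\|u-e\|^2_{L^2(W_b)}\le C\delta^{1-n}\eps^\theta+C\delta .
\]
Choose $\delta=\eps^{\theta/n}$ and use \eqref{e}.

\emph{Step 2. We show that}
\begin{equation}\label{wedge}
\int_{W_b}\big(|u|^2+|u_t|^2+|u_r|^2\big)\,\d t\,\d x\le C\eps^\theta .
\end{equation}
We use a multiplier identity of Morawetz type. In this step, write $\nabla=(\partial_t,\nabla_x)$, $\nabla^\sharp=(-\partial_t,\nabla_x)$ and $\Box=\Delta-\partial_t^2$. If $\varphi\in C^4$ is real and $\Box u=0$ on its support, then
\[
\Hess\varphi\,(\nabla^\sharp u,\nabla^\sharp\bar u)-\tfrac14(\Box^2\varphi)|u|^2=\nabla\cdot J,
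\]
where
\[
J=\Re\big((\nabla^\sharp\varphi\cdot\nabla\bar u)\nabla^\sharp u\big)-\tfrac12(\nabla^\sharp u\cdot\nabla\bar u)\nabla^\sharp\varphi+\tfrac14(\Box\varphi)\nabla^\sharp|u|^2-\tfrac14|u|^2\nabla^\sharp\Box\varphi .
\]
Take $\varphi=p_+^5$ with $p=r-b'(T-t)$, and integrate over $[0,T]\times\R^n$, where $\varphi$ is supported in $W_{b'}$. The term at $t=0$ vanishes, and the term at $t=T$ is $O(\eps^2)$. Since $r$ is convex outside $\Omega$, we have $\Hess\varphi\ge20p_+^3\,\d p\otimes\d p$. By Step~1,
\[
\int_{W_{b'}}p^3|u_r-b'u_t|^2\,\d t\,\d x\le C\eps^\theta .
\]
Use this with $b'=b/2$ and $b'=b/3$. In both cases $p\ge b(T-t)/2$ on $W_b$. Hence the part of \eqref{wedge} with $T-t\ge\delta$ is at most $C\delta^{-3}\eps^\theta$. The rest is at most $C\delta$ by conservation of energy. Choosing $\delta=\eps^{\theta/4}$ proves \eqref{wedge}.

\emph{Step 3. A Carleman estimate.} Multiplying $u$ by a smooth non-vanishing function of $x$, we remove the first order term in $\partial_r$ from \eqref{normal}. Call the result $\tilde u$. Replace $(t,r)$, $|t|+|r|<T$, by the coordinates $(\sigma,\psi)\in\R^2$ given by
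\[
t=\rho\sinh\sigma,\qquad r=\rho\sinh\psi,\qquad\rho=\frac{T}{\cosh\sigma+\cosh\psi}.
\]
Equivalently, $t\pm r=T\tanh\frac{\sigma\pm\psi}2$. Then $\d t^2-\d r^2=\rho^2(\d\sigma^2-\d\psi^2)$ and $\d t\,\d r=\rho^2\d\sigma\,\d\psi$. For $|\psi|\le1$, the quantities $\rho$, $T-|t|$ and $\exp(-|\sigma|)$ are comparable. For small $|\psi|$, the wave equation gives
\begin{equation}\label{L}
|L\tilde u|\le C\rho^2(|\nabla'\tilde u|+|\tilde u|),\qquad L:=\partial_\psi^2-\partial_\sigma^2+\Div'\rho^2G\nabla' .
\end{equation}

By strict convexity, $\partial_rG\le-\kappa G$ for small $|r|$, with $\kappa>0$. Moreover,
\[
\partial_\psi\rho=-\frac{\rho^2}{T}\sinh\psi,\qquad\partial_\psi r=\frac{\rho^2}{T}(1+\cosh\sigma\cosh\psi)\ge\rho .
\]
So for $\psi_1>0$ small enough, $|\psi|\le3\psi_1$, and all $\sigma$,
\begin{equation}\label{mono}
\partial_\psi(\rho^2G)\le\rho^3\Big(\frac2T|\sinh\psi|-\kappa\Big)G\le-\frac\kappa2\rho^3G .
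\end{equation}

In Steps 3 and 4, integrals are taken with respect to $\d\sigma\,\d\psi\,\d x'$. Let $\Phi=\exp\psi$ and $\lambda\gg1$. Then $\exp(\lambda\Phi)L\exp(-\lambda\Phi)=L_1+L_2$, where $L_1=L+\lambda^2\Phi^2$ is symmetric and $L_2=-2\lambda\Phi\partial_\psi-\lambda\Phi$ is antisymmetric. For smooth $z$ with compact support in $|\psi|<3\psi_1$,
\begin{align*}
\int|(L_1+L_2)z|^2&\ge\int\big([L_1,L_2]z\big)\bar z\\
&=\int\Big(4\lambda\Phi|z_\psi|^2+(4\lambda^3\Phi^3-\lambda\Phi)|z|^2-2\lambda\Phi\,\partial_\psi(\rho^2G)(\nabla'z,\nabla'\bar z)\Big).
\end{align*}
Together with \eqref{mono}, this gives
\begin{equation}\label{carleman}
\lambda\int\exp(2\lambda\Phi)\big(|z|^2+|z_\psi|^2+\rho^3|\nabla'z|^2\big)\le C\int\exp(2\lambda\Phi)|Lz|^2 ,
\end{equation}
with $C$ independent of the size of the support in $\sigma$. By Friedrichs' lemma, \eqref{carleman} extends to compactly supported $z\in H^1$ with $Lz\in L^2$.

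\emph{Step 4. Crossing the boundary.} Let $\ell\ge1$ and $z=\chi_1(\psi)\chi_2(\sigma)\tilde u$. Here $\chi_1=1$ for $|\psi|\le2\psi_1$ and is supported in $|\psi|<3\psi_1$. Similarly, $\chi_2=1$ for $|\sigma|\le\ell$ and is supported in $|\sigma|<\ell+1$, with derivatives bounded independently of $\ell$. For large $\lambda$, the term $\chi_1\chi_2L\tilde u$ is absorbed into the left side of \eqref{carleman}, by \eqref{L}. We estimate the commutator terms first without the weight, using $|\tilde u_\sigma|+|\tilde u_\psi|\le C\rho(|\tilde u_t|+|\tilde u_r|)$. They lie in three regions.

Where $-3\psi_1\le\psi\le-2\psi_1$, we have $\int(|\tilde u|^2+|\tilde u_\psi|^2)\le C\ell$. This follows from the energy bound and the trace bound $\|u(t,r,\cdot)\|_{L^2(\bo)}\le C$.

Where $2\psi_1\le\psi\le3\psi_1$, we have $r\ge b(T-|t|)$ with $b=\tanh\psi_1$. By \eqref{wedge} and evenness, $\int(|\tilde u|^2+|\tilde u_\psi|^2)\le C\exp(2\ell)\eps^\theta$.

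Where $\ell\le|\sigma|\le\ell+1$, put $\delta=\exp(-\ell)$. There $T-|t|\le C\delta$, $|r|\le C\delta$ and $\rho\ge\delta/C$. The energy bound gives $\int|\tilde u_\sigma|^2\le C\delta$. Next, start from $\|u(\pm T)\|_{L^2(\bo)}\le C\eps$, and integrate first $u_r$ and then $u_t$. For those $t$, this gives $\|u(t)\|^2_{L^2(|r|\le C\delta)}\le C(\delta\eps^2+\delta^2)$. Hence $\int|\tilde u|^2\le C(\eps^2+\delta)$.

Since $\Phi$ is increasing, \eqref{carleman} yields
\begin{multline*}
\int_{|\psi|\le\psi_1,\,|\sigma|\le\ell}\big(|\tilde u|^2+|\tilde u_\psi|^2+\rho^3|\nabla'\tilde u|^2\big)\\
\le C\ell\exp(-\lambda/C_0)+C\exp(C_0\lambda)\big(\exp(2\ell)\eps^\theta+\exp(-\ell)\big)
\end{multline*}
for some $C_0>0$. Choose $\ell=(C_0+1)\lambda$, and let $\lambda$ be a small fixed multiple of $\log(1/\eps)$. Then both the right side and $\exp(-\ell)$ are at most $C\eps^\theta$, with a new $\theta$.

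We draw two conclusions. First, take the trace at $\psi=0$, where $\d t=\rho\,\d\sigma$. The times with $\sigma>\ell$ form an interval of length at most $C\exp(-\ell)$. Therefore
\[
\|\Lambda f\|_{L^2}\le C\eps^\theta .
\]
Second, multiply $L\tilde u$ by $\bar{\tilde u}$ times a cutoff supported in $|\sigma|<1$, $|\psi|<\psi_1$, and integrate by parts. This bounds the missing derivative $\tilde u_\sigma$ by the others. So $\|u\|_{H^1(\mathcal U)}\le C\eps^\theta$ in a fixed neighborhood $\mathcal U$ of $\{0\}\times\bo$. By \eqref{local}, $\|\chi f\|\le C\eps^\theta$ for a fixed $\chi$ equal to $1$ near $\bo$.

It follows that $f'=(1-\chi)f$ satisfies $\D(f')+\|\Lambda f'\|_{L^2}\le C\eps^\theta$. Lemma~\ref{lem_main} applied to $f'$, and the bound $\|(\Id-K)\chi f\|\le2\|\chi f\|$, complete the proof.
\end{proof}

\subsection{The logarithmic estimate}
We make the proof of Lemma~\ref{lem_ker} quantitative. Two unique continuation steps are involved. To lose only one logarithm, we pass low frequency information from the first to the second, following an idea of Tataru developed in \cite{LL}.

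\begin{proof}[Proof of Proposition~\ref{pr_log}]
We may assume that $\eps$ is small and, by interpolation, that $s$ is an integer. Let now $u=\cos(t\sqrt{P_B})f$, which agrees with the solution of \eqref{wave} for $|t|\le T$. Fix $T'>T_0$ and $\delta>0$ with $T'+2\delta<T$. Fix an open set $\omega\Subset B\setminus\bar\Omega$ so large that $\dist(x,\omega)<T'$ on $\bar B$.

Let $\zeta$ be smooth, equal to $0$ on $[0,T'+2\delta]$ and to $1$ near $T$. Over $B\setminus\bar\Omega$, set $U(t)=(u-\zeta e)(|t|)$ for $|t|\le T$, and $U(t)=0$ otherwise. The Cauchy data match at $t=\pm T$, so $(\partial_t^2+P)U=O(\eps)$ in $L^2$ by \eqref{e}. Also, $U=0$ near $\partial B$. Let $\hat U(\tau,x)$ be its Fourier transform in $t$. Apply Theorem~\ref{thm_elliptic} to the operator $-\partial_y^2+P$ on $(-2,2)\times(B\setminus\bar\Omega)$ and the function $\exp(\tau y)\hat U(\tau,x)$. With the trivial bound, this gives
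\begin{equation}\label{lowfreq}
\|\hat U(\tau)\|_{H^1(\omega)}\le C\min\big\{1,\ \exp(C|\tau|)\,\eps^\theta\big\}.
\end{equation}

For $\mu\gg1$, let $k_\mu(t)=\exp(-\mu t^2)\sin(\mu t)/(\pi t)$. Its Fourier transform is the convolution of the indicator of $[-\mu,\mu]$ with $(4\pi\mu)^{-1/2}\exp(-\tau^2/4\mu)$. Thus $0\le\hat k_\mu\le1$, and
\[
\sup_{|\tau|\le\mu/2}(1-\hat k_\mu)+\int_{|\tau|\ge2\mu}\hat k_\mu\,\d\tau+\int_{|t|\ge\delta}|k_\mu|\,\d t\le C\exp(-\mu/C).
\]
The function $u_\mu=k_\mu*u$ is the Dirichlet solution in $B$ with data $(f_\mu,0)$, where $f_\mu=\hat k_\mu(\sqrt{P_B})f$. Over $\omega$ we have $u=U$ for $|t|\le T'+2\delta$. So \eqref{lowfreq} implies
\[
\|u_\mu(t)\|_{H^1(\omega)}\le C\exp(C\mu)\,\eps^\theta+C\exp(-\mu/C),\qquad|t|\le T'+\delta .
\]
Let $\mu$ be a small fixed multiple of $\log(1/\eps)$. The right side is then at most $C\exp(-\mu/C)$.

Put $d=\delta/s$, and let $\beta(t)=d-t$ on $[0,d]$ and $\beta=0$ elsewhere. Then $\hat\beta(\tau)=(1-\i d\tau-\exp(-\i d\tau))/\tau^2$, so $|\hat\beta|$ is even and comparable to $(1+|\tau|)^{-1}$. For $0\le j<s$, convolve $u_\mu$ in time $j$ times with $\beta$. The resulting solution has Cauchy data with $H^1\times L^2$ norm comparable to $|f_\mu|_{1-j}$, and $L^2\times H^{-1}$ norm comparable to $|f_\mu|_{-j}$. Apply Theorem~\ref{thm_LL} to it, with parameter $\lambda$ a small fixed multiple of $\mu$. We get
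\[
|f_\mu|_{-j}\le C\exp(-\mu/C)+C\mu^{-1}|f_\mu|_{1-j}.
\]
By induction, $|f_\mu|_{1-s}\le C\mu^{-s}$. The spectral theorem gives $|f-f_\mu|_{1-s}\le C\mu^{-s}$ as well.
\end{proof}

\subsection{Sharpness}
The logarithms in Theorem~\ref{thm_rate} are needed both when the time is short and when the speed is trapping. The mechanism is the exponential concentration of waves on an unobserved ray, as in Lebeau's work \cite{Lebeau} on analytic control.

\begin{proposition}\label{pr_sharp}
Assume that either

(a) $P=-\Delta$, $\Omega$ is convex, and $T<\diam(\Omega)/2$, or

(b) $P=-c^2\Delta$ with $c$ smooth and radial, $c/|x|$ has a strict local minimum as a function of $|x|$ on a sphere contained in $\Omega$, and $T$ is arbitrary.

\noindent Let $0<\alpha\le1$ and $s>0$. There is $C>0$ such that for each $m\ge2$, some non-zero $f\in C_0^\infty(\Omega)$ satisfies
\[
\|f-S_m\Lambda f\|\ge\frac{\|f\|_{H^{1+s}}}{C(\log m)^s},\qquad\|f-S_m\Lambda f\|_{L^2}\ge\frac{\|f\|}{C\log m}.
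\]
\end{proposition}

In case (a), the interval $T_0<T<\diam(\Omega)/2$ is non-empty unless $\Omega$ is a ball.

\begin{proof}
It is enough to find non-zero $f=f_\lambda\in C_0^\infty(\Omega)$, for a sequence $\lambda\to\infty$ with bounded gaps, such that
\begin{equation}\label{quasi}
\begin{gathered}
\|f\|\le C\lambda\|f\|_{L^2},\qquad\|f\|_{H^{1+s}}\le C\lambda^s\|f\|,\\
\|f-Kf\|\le C\exp(-\lambda/C)\|f\| .
\end{gathered}
\end{equation}
Indeed, $\|S_m\Lambda f\|\le m\|f-Kf\|$, and we can take $\lambda$ close to a large fixed multiple of $\log m$.

(a) Choose the origin and a unit vector $\xi_0$ so that the closed segment joining $\pm T\xi_0$ lies in $\Omega$. There is $\delta_0>0$ such that $x\cdot\nu\ge T|\xi_0\cdot\nu|+\delta_0$ for all $x\in\bo$, where $\nu$ is the outer normal at $x$. Let $F=\exp(\i\lambda x\cdot\xi_0-\lambda|x|^2/2)$ and $f=\chi F$, with $\chi\in C_0^\infty(\Omega)$ equal to $1$ near $0$. The first two bounds in \eqref{quasi} are clear, and $F-f$ is exponentially small in every Sobolev norm. The wave with data $(F,0)$ is
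\[
\Big(\frac{\lambda}{2\pi}\Big)^{n/2}\int\exp\big(\i\lambda x\cdot\xi-\lambda(\xi-\xi_0)^2/2\big)\cos\big(t\lambda\sqrt{\xi\cdot\xi}\big)\,\d\xi ,
\]
and the integrand is entire. For $x\in\bo$, shift the contour to $\xi=\xi_0+\eta+\i\delta\nu$, $\eta\in\R^n$. There
\[
|\Im\sqrt{\xi\cdot\xi}|\le\delta\big(|\xi_0\cdot\nu|+C|\eta|+C\delta\big).
\]
This follows from Taylor's formula for $|\eta|\le1/2$, and from $|\Im\sqrt{\xi\cdot\xi}|\le\delta$ otherwise. For small fixed $\delta$ and $|t|\le T$, the integrand is therefore bounded by $\exp(-\lambda\delta\delta_0/2-\lambda|\eta|^2/4)$. Its $t$-derivative obeys the same bound up to a polynomial factor. Hence $\partial_t\Lambda f$ is exponentially small, and \eqref{ht} gives \eqref{quasi}.

(b) Let $|x|=R$ be the sphere, and take a closed shell around it, inside $\Omega$, on which $c/|x|$ is minimal only at $|x|=R$. Let $\lambda^2=l(l+n-2)$. Let $F$ be the lowest Dirichlet eigenfunction of $P$ in the shell whose angular part is a given spherical harmonic of degree $l$, with $\|F\|_{L^2}=1$. The radial equation has the potential $\lambda^2c^2/|x|^2$, so the eigenvalue is $\tau^2=\lambda^2(c(R)^2/R^2+o(1))$. Outside any fixed neighborhood of the sphere, the potential exceeds $\tau^2$ by $\lambda^2/C$ for large $l$. By Agmon's estimate, $F=O(\exp(-\lambda/C))$ in $H^1$ there.

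Let $f=\chi F$, with $\chi$ supported in the open shell and equal to $1$ near the sphere. Then $(P-\tau^2)f$ is exponentially small in $L^2$, and interior elliptic estimates give the first two bounds in \eqref{quasi}. Let $z$ be the Dirichlet solution in $\Omega$ with data $(f,0)$. By Duhamel's formula, both $u$ and $z$ are exponentially close in energy to $\cos(\tau t)f$ for $0\le t\le T$. Since $\mathbf z(T)-\mathbf w(T)$ is the orthogonal projection of $\mathbf z(T)-\mathbf u(T)$, we have $\|f-Kf\|^2\le E_{\R^n}(\mathbf z(T)-\mathbf u(T))$. This proves \eqref{quasi}.
\end{proof}

\appendix
\section{Unique continuation}
We state the three unique continuation results used above. All coefficients here are smooth. The first is the global form of Tataru's theorem \cite{Tataru}, see also the appendix of \cite{SU09}.

\begin{theorem}\label{thm_tataru}
Let $z\in H^1_{\rm loc}$ solve $(\partial_t^2+P)z=0$ in $(-T,T)\times\R^n$, and let $z=0$ in $(-T,T)\times V$ with $V$ open. Then $z=0$ where $|t|+\dist(x,V)<T$.
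\end{theorem}

The second is due to Laurent and L\'eautaud \cite[Theorem~1.1]{LL}. We use its version with time independent lower order terms, see \cite[Section~6]{LL}.

\begin{theorem}\label{thm_LL}
Let $B$ be a ball, let $\omega\subset B$ be open and non-empty, and suppose that each point of $\bar B$ can be joined to $\omega$ by a path in $\bar B$ of length less than $T'$. There are $C$ and $\lambda_0$ such that for every Dirichlet solution $z$ in $B$ and every $\lambda\ge\lambda_0$,
\[
\|\mathbf z(0)\|_{L^2\times H^{-1}}\le C\exp(C\lambda)\|z\|_{L^2((-T',T');H^1(\omega))}+\frac C\lambda\|\mathbf z(0)\|_{H^1\times L^2}.
\]
\end{theorem}

The third is the interior interpolation inequality for elliptic equations, see Lebeau and Robbiano \cite{LR}. It contains the qualitative statement used in Lemma~\ref{lem_ker}.

\begin{theorem}\label{thm_elliptic}
Let $Q$ be a second order elliptic operator with real principal symbol on a bounded connected open set $Z$. Let $Z_0\subset Z$ and $Z_1\Subset Z$ be open and non-empty. There are $C>0$ and $\theta\in(0,1)$ such that
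\[
\|z\|_{H^1(Z_1)}\le C\|Qz\|_{L^2(Z)}^\theta\|z\|_{H^1(Z)}^{1-\theta}
\]
for all $z\in H^1(Z)$ with $Qz\in L^2(Z)$ and $z=0$ in $Z_0$.
\end{theorem}

\end{document}
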